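# A 3-Approximation for Non-Uniform k-Center with Any Fixed Number of Radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Non-Uniform k-Center we must cover a metric space with $k_i$ balls of radius $\alpha r_i$, for $i=1,\dots,t$, minimizing the dilation $\alpha$. We give a deterministic polynomial-time 3-approximation for every fixed $t$, with no budget violated. It also handles outliers from a fixed number of color classes, and the supplier version, where the ratio 3 is optimal unless P = NP. For unbounded $t$ we obtain dilation 3 while exceeding cumulative budgets by a factor $1+\varepsilon$. The previous dilation in that setting was $8+\varepsilon$.

## 1. Introduction

### The problem

We are given:

- a finite metric $d$ on facilities $F$ and clients $P$;
- radii $r_1\ge\dots\ge r_t\ge0$ with integer budgets $k_1,\dots,k_t$;
- color classes $P_1,\dots,P_\gamma$ with union $P$, and integer outlier budgets $k_{t+1},\dots,k_{t+\gamma}$.

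We choose sets $S_i\subseteq F$ with $|S_i|\le k_i$. A client is covered at dilation $\alpha$ if it is within distance $\alpha r_i$ of $S_i$ for some $i$. At most $k_{t+j}$ clients of $P_j$ may be uncovered. The goal is to minimize $\alpha$.

We call this *Colorful Non-Uniform k-Supplier*. The case $F=P$ without outliers is *Non-Uniform k-Center* ($t$-NUkC), introduced by Chakrabarty, Goyal and Krishnaswamy [CGK]. They proved that no constant ratio is possible for unbounded $t$ unless P = NP. Throughout, $m=t+\gamma$ and $n$ is the input length.

### Previous results

| Problem | Previous ratio | This paper |
|---|---|---|
| 2-NUkC | $1+\sqrt5$ [CGK] | 3 |
| 2-NUkC with outliers | 10 [CN] | 3 |
| 3-NUkC | 22 [JRSS] | 3 |
| 4-NUkC; 3-NUkC with outliers | $O(1)$ [IV] | 3 |
| $t$-NUkC, any fixed $t$ | a constant [ILP] | 3 |
| Colorful k-Supplier, fixed $\gamma$ | 5 [AAKZ] | 3 (optimal) |
| NUkC, any $t$, cumulative budgets times $1+\varepsilon$ | $15+\varepsilon$ [BNZ]; randomized $8+\varepsilon$ [BP] | randomized 3 |

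The existence of a constant ratio for each fixed $t$ was a well-known conjecture, recently proved by Inamdar, Lochet and Panolan [ILP]. I know their work only through the November 2026 account of Blauth and Prüßner [BP], which does not state its ratio. For Colorful k-Center ($t=1$, $F=P$), ratio 3 is due to Jia, Sheth and Svensson [JSS].

### New results

**Theorem 1.** Colorful Non-Uniform k-Supplier has a deterministic 3-approximation running in time $n^{O(m^6)}$. In particular, $t$-NUkC has a polynomial-time 3-approximation for every fixed $t$.

**Theorem 2.** Fix $\varepsilon>0$. For instances without outliers and with $t$ part of the input, a randomized polynomial-time algorithm finds, with high probability, sets $S_i$ that cover $P$ at three times the optimal dilation and satisfy
$$\sum_{i\le \ell}|S_i|\le(1+\varepsilon)\sum_{i\le \ell}k_i\qquad\text{for all }\ell.$$

Both theorems are tight for the supplier version, already for $t=1$, by the standard reduction from Set Cover. Make sets facilities and elements clients. Put a set and an element at distance 1 if they are incident and 3 otherwise, and let all other distances be 2. A solution of dilation below 3 is then a set cover. Set Cover is NP-hard to approximate within any constant [DS]. So the ratio 3 cannot be improved in Theorem 1 unless P = NP, or in Theorem 2 unless NP ⊆ BPP.

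This settles the approximability of the supplier problem for every fixed $t$ and $\gamma$. For $F=P$ the known lower bound is 2, and I do not close the gap between 2 and 3.

### Approach and credit

The approach resembles the idea of Vakilian and Yalçıner [VY] for individually fair clustering. They replace per-client distance requirements by *group* constraints on disjoint regions computed in advance, and pay a factor 3 in distance to translate back.

Here the individual requirement is that each client missed by the large balls must be covered by a smaller ball. Section 3 replaces all these requirements by $m$ group constraints, which are additive over disjoint large balls. Sections 4 and 5 choose such disjoint balls with a constant additive error in the budgets. Section 6 removes that error. The translation is exact in cost, so the factor 3 does not compound across radii.

Borrowed ideas are as follows. Trading a radius for colors appears in [IV], and dynamic programming over laminar instances in [JRSS]. Guessing a few high-gain balls and then separating dense from sparse regions comes from [JSS]. The enumeration in Section 7 is from [BP]. The proofs below are self-contained apart from standard linear programming.

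## 2. Items and fractional covers

The optimal dilation is 0 or one of the numbers $d(f,v)/r_i$. We try each candidate and scale the radii by it. It therefore suffices to find a solution of dilation 3, assuming that one of dilation 1 exists.

An *item* $B$ is a set of clients with a level and a cost vector $c_B\in\{0,1\}^m$. There are two kinds.

- For $f\in F$ and $i\le t$, the *ball* $B=\{v\in P:d(f,v)\le r_i\}$ has level $i$. Its cost is the $i$-th unit vector. We write $3B=\{v\in P:d(f,v)\le3r_i\}$.
- For $v\in P$, the *outlier item* $B=\{v\}$ has level $t+1$. Its cost is 1 exactly in the coordinates $t+j$ with $v\in P_j$. We write $3B=B$.

Write $B\succeq B'$ if the level of $B$ is at most that of $B'$, and $B\succ B'$ if it is strictly smaller. Two items *meet* if they share a client. The triangle inequality gives
$$B\succeq B'\text{ and }B\text{ meets }B'\quad\Longrightarrow\quad B'\subseteq3B.\tag{1}$$

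For a family $S$, let $c(S)=\sum_{B\in S}c_B$ and $3S=\bigcup_{B\in S}3B$. Vector inequalities are coordinatewise. We are promised a family $O$ that covers $P$ with $c(O)\le k$. We seek $S$ with $3S=P$ and $c(S)\le k$.

A *fractional cover* of $Q\subseteq P$ is a vector $x\ge0$ on items with $\sum_{B\ni v}x_B\ge1$ for all $v\in Q$. Its cost is $c(x)=\sum_Bx_Bc_B$.

When we *restrict to* $Q$, we intersect every item with $Q$ and discard the empty ones. Items keep their identity, center, level and cost. Property (1) remains true.

We use the following consequence of the separating hyperplane theorem.

**Separation.** Let $\mathcal K\subset\mathbb R^m$ be compact and convex. If for every $\lambda\ge0$ some $z\in\mathcal K$ has $\lambda\cdot z\le\lambda\cdot\beta$, then some $z\in\mathcal K$ has $z\le\beta$.

## 3. From individual requirements to group constraints

Let $\mathcal L$ be a family of items with union $Q$. Take a fractional cover $x\in[0,1]^{\mathcal L}$ of $Q$, and split each value among the clients of its item:
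$$x_L=\sum_{v\in L}s_{Lv},\qquad s_{Lv}\ge0.$$
Give client $v$ the vector weight $w(v)=\sum_{L\ni v}s_{Lv}c_L$, and put $w(U)=\sum_{v\in U}w(v)$. Let $\mathcal W$ be the set of all weight functions obtained this way. It is a linear image of an explicitly described polytope in the variables $s$.

**Lemma 3.**

(a) Let $w\in\mathcal W$ and $R\subseteq Q$. Let $R^+$ be the union of the items of $\mathcal L$ that meet $R$. Then $Q\setminus R^+$ has a fractional cover by $\mathcal L$ of cost at most $w(Q\setminus R)$.

(b) For every $\lambda\in\mathbb R^m_{\ge0}$ there is $w^\lambda\in\mathcal W$ with the following property. Whenever $x'\in\mathbb R^{\mathcal L}_{\ge0}$ and $u_v\le\sum_{L\ni v}x'_L$ for all $v$,
$$\lambda\cdot\sum_vu_v\,w^\lambda(v)\le\lambda\cdot c(x').$$

(c) In time $n^{O(m^2)}$ one can compute a list of members of $\mathcal W$ with the following property. For every $U\subseteq Q$ and every $O'\subseteq\mathcal L$ covering $U$, some listed $w$ has $w(U)\le c(O')+\frac14\mathbf 1$.

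*Proof.* (a) Keep $x$ only on the items disjoint from $R$. This still covers $Q\setminus R^+$. The whole cost of these items was assigned to clients in $Q\setminus R$.

(b) Let $x$ minimize $\lambda\cdot c(x)$ over fractional covers of $Q$ by $\mathcal L$. By truncation we may assume $x\le\mathbf 1$. Let $y\ge0$ be an optimal dual solution, so $y(L)\le\lambda\cdot c_L$ for all $L$.

Put $s_{Lv}=x_Ly_v/y(L)$, and split $x_L$ arbitrarily if $y(L)=0$. Complementary slackness gives $y(L)=\lambda\cdot c_L$ whenever $x_L>0$. So in all cases $s_{Lv}\,\lambda\cdot c_L=x_Ly_v$. Using complementary slackness again, the resulting weights satisfy
$$\lambda\cdot w^\lambda(v)=y_v\sum_{L\ni v}x_L=y_v.$$
Finally, $\sum_vu_vy_v\le\sum_Lx'_L\,y(L)\le\lambda\cdot c(x')$.

(c) Let $M=|\mathcal L|$, which we may assume positive, and let $q=4(2m+1)M$. Let $\Lambda$ be the set of probability vectors in $\mathbb R^m$ whose entries are multiples of $1/q$. List all convex combinations of $m+1$ functions $w^{\lambda'}$, with $\lambda'\in\Lambda$, whose coefficients are multiples of $1/q$.

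All entries of $w^{\lambda'}(U)$ and $c(O')$ lie in $[0,M]$. Any probability vector $\lambda$ is within $1/q$, in each coordinate, of some $\lambda'\in\Lambda$. By (b),
$$\lambda\cdot\big(w^{\lambda'}(U)-c(O')\big)\le mM/q.$$
By Separation, a convex combination of the vectors $w^{\lambda'}(U)$ is at most $c(O')+(mM/q)\mathbf 1$. By Carathéodory's theorem, $m+1$ terms suffice. Rounding the coefficients to multiples of $1/q$ that sum to 1 adds at most $(m+1)M/q$ per coordinate. The total error is at most $1/4$. ∎

## 4. Balanced independent sets

In a graph, $N(v)$ and $N[v]$ denote the open and closed neighborhoods of $v$. For vectors $a_v$, write $a(z)=\sum_vz_va_v$ and $a(J)=\sum_{v\in J}a_v$.

**Lemma 4.** Let $G$ be a graph on $V$, and let $x\ge0$ satisfy $x(N[v])\le1$ for every $v$. Let $a_v\in[0,1]^m$ for $v\in V$. In polynomial time one can find an independent set $J$ with
$$\|a(J)-a(x)\|_\infty\le\rho:=4m^2.$$

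*Proof.* Let $\nu=|V|$. A *state* is a vector $z\in[0,1]^V$ together with a partition of its support into two independent sets $I$ and $D$, such that
$$z_v+z(N(v)\cap D)\le1\qquad\text{for all }v\in I.\tag{2}$$
A vertex whose value becomes zero is always removed from $I$ or $D$. Lowering coordinates of a state gives a state. We start from $z=0$.

**Cleaning.** We can make $|D|\le m$ without changing $a(z)$.

If some $u\in D$ has $z_u=1$, then it has no neighbor in $I\cup D$, and we move it to $I$.

Otherwise, if $|D|>m$, choose $\xi\neq0$ with
$$\sum_{u\in D}\xi_u\big(a_u-a(N(u)\cap I)\big)=0.$$
Change $z_u$ at rate $\xi_u$ for $u\in D$, and change $z_v$ at rate $-\xi(N(v)\cap D)$ for $v\in I$. This preserves $a(z)$ and the left sides of (2). Stop when a coordinate reaches 0 or a coordinate in $D$ reaches 1.

The quantity $|I|+2|D|$ drops at least every second step, so cleaning takes $O(\nu)$ steps.

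**Improving.** Suppose $|D|\le m$ and that $E=a(x)-a(z)$ has Euclidean norm $\|E\|\ge m^{3/2}+1$. Put $p_v=E\cdot a_v$ and $p_v^+=\max(p_v,0)$. Define
$$\Delta_0=p^+(I)-\sum_vz_vp_v,\qquad \Delta_u=p_u-p^+(N[u]\cap I)\quad(u\in V).$$
The hypothesis on $x$ gives
$$\sum_ux_u\,p^+(N[u]\cap I)=\sum_{v\in I}p_v^+\,x(N[v])\le p^+(I).$$
Therefore
$$\|E\|^2=\sum_ux_up_u-\sum_vz_vp_v\le\Delta_0+\sum_ux_u\Delta_u.$$

For $u\in I$ we have $\Delta_u\le0$. The vertices of $N[D]$ have total $x$-value at most $m$, and each has $\Delta_u\le\sqrt m\,\|E\|$. Hence
$$\Delta_0+\sum_{u\notin I\cup N[D]}x_u\Delta_u\ \ge\ \|E\|^2-m^{3/2}\|E\|\ \ge\ 1.$$

Let $\delta=1/(m\nu^2(\nu+1))$. Since $x_u\le1$, one of the following moves is available.

- If $\Delta_0\ge1/(\nu+1)$, replace $z$ by $(1-\delta)z+\delta\mathbf 1_{\{v\in I:\,p_v>0\}}$.
- If $\Delta_u\ge1/(\nu+1)$ for some $u\notin I\cup N[D]$, add $u$ to $D$ with $z_u=\delta$. Replace $z_v$ by $\max(z_v-\delta,0)$ for each $v\in N(u)\cap I$.

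Either move gives a state and increases $\sum_vz_vp_v$ by at least $\delta/(\nu+1)$. It changes each coordinate of $z$ by at most $\delta$, so it moves $a(z)$ by at most $\delta\nu\sqrt m$. Thus $\|a(x)-a(z)\|^2$ decreases by at least
$$\frac{2\delta}{\nu+1}-\delta^2\nu^2m=\frac{\delta}{\nu+1}.$$

Alternate improving and cleaning. To control bit lengths, round $z$ down after each cleaning to an inverse-polynomial grid, fine enough to lose at most half of this decrease. Initially $\|E\|^2\le m\nu^2$. So in polynomial time we reach a state with $|D|\le m$ and $\|E\|<m^{3/2}+1$.

**Finishing.** Set $z$ to zero on $D$. Take a vertex of the polytope $\{z'\in[0,1]^I:a(z')=a(z)\}$. It has at most $m$ fractional coordinates, which we round down. Each of these two operations changes each coordinate of $a(z)$ by at most $m$. We obtain $J\subseteq I$ with error at most $m^{3/2}+1+2m\le4m^2$. ∎

## 5. Rounding with dilation 3

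Let $g=9m^4$. We round one level at a time.

**Setting.** Restrict to $Q\subseteq P$ and fix $i\le t$. Let $\mathcal T$ be the balls of level $i$, and let $\mathcal L$ be the items of level greater than $i$. Let $x$ be a fractional cover of $Q$ by $\mathcal T\cup\mathcal L$, with $x(\mathcal T)\le X$ and $c(x|_{\mathcal L})\le\beta$.

**Lemma 5.** In this setting one can find, in polynomial time, a family $S\subseteq\mathcal T$ with $|S|\le X+g$ such that $Q\setminus3S$ has a fractional cover by $\mathcal L$ of cost at most $\beta$.

*Proof.* Consider the intersection graph of $\mathcal T$. For $B\in\mathcal T$ define
$$\eta(B)=1-x(N[B]),\qquad\varphi(B)=\sum_{L\in\mathcal L\text{ meeting }B}x_Lc_L.$$

To *pick* $B$ means to add it to $S$, set $x$ to zero on all items meeting $B$, and restrict to $Q\setminus3B$. By (1), $x$ remains a fractional cover. A pick increases $|S|+x(\mathcal T)$ by at most $\eta(B)\le1$, and decreases $c(x|_{\mathcal L})$ by at least $\varphi(B)$. For surviving balls, $\eta$ can only increase and $\varphi$ can only decrease.

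**Step 1: create slack.** First pick balls with $\eta(B)\le0$ until none remains. Then, for each $j=1,\dots,m$, run the following phase. Repeatedly pick a ball maximizing $\varphi_j(B)/\eta(B)$, until the $\eta$-values picked in this phase sum to at least $m\rho$. Throughout,
$$|S|+x(\mathcal T)\le X+m(m\rho+1).\tag{3}$$

If $\mathcal T$ becomes empty, we are done. Otherwise let $\theta_j=\max_B\varphi_j(B)/\eta(B)$ at the end of all phases. Every pick in phase $j$ had ratio at least $\theta_j$. Hence
$$c(x|_{\mathcal L})\le\beta-m\rho\,\theta,\qquad\varphi(B)\le\eta(B)\,\theta\quad\text{for all }B\in\mathcal T.\tag{4}$$

**Step 2: pass to group constraints.** Let $u_v=1-\sum_{B\in\mathcal T,\,B\ni v}x_B$. The vector $x|_{\mathcal L}$ covers $v$ to extent at least $u_v$. If $v\in B\in\mathcal T$, then $u_v\ge\eta(B)>0$. If $v$ is in no ball of $\mathcal T$, then $u_v=1$. So $\mathcal L$ has union $Q$, and Lemma 3 applies.

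Fix $\lambda\ge0$ and $B\in\mathcal T$. The items of $\mathcal L$ meeting $B$ cover each client of $B$ to extent at least $\eta(B)$. Lemma 3(b) and (4) give $\lambda\cdot w^\lambda(B)\le\lambda\cdot\theta$. So the vector $\mu^\lambda$ with $\mu^\lambda_j=\max_{B\in\mathcal T}w^\lambda_j(B)$ satisfies $\lambda\cdot\mu^\lambda\le m\,\lambda\cdot\theta$. Applying Lemma 3(b) and (4) once more,
$$\lambda\cdot\Big(\sum_vu_vw^\lambda(v)+\rho\mu^\lambda\Big)\le\lambda\cdot\beta.$$

The pairs $(w,\mu)$ with $w\in\mathcal W$ and $w(B)\le\mu\le|\mathcal L|\mathbf 1$ for all $B\in\mathcal T$ form a polytope. By Separation, one such pair satisfies
$$\sum_vu_vw(v)+\rho\mu\le\beta.\tag{5}$$
We find it by linear programming.

**Step 3: choose disjoint balls.** Note that $w_i\equiv0$, because no item of $\mathcal L$ has cost in coordinate $i$. Define $a_B\in[0,1]^m$ to have $i$-th entry 1 and $j$-th entry $w_j(B)/\mu_j$ for $j\ne i$, where $0/0=0$.

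Since $x(N[B])<1$ for all $B$, Lemma 4 gives pairwise disjoint balls $J$ with
$$|J|\le x(\mathcal T)+\rho,\qquad w\big(\textstyle\bigcup J\big)\ge\sum_{B\in\mathcal T}x_Bw(B)-\rho\mu.$$
Therefore $w(Q\setminus\bigcup J)\le\sum_vu_vw(v)+\rho\mu\le\beta$, by (5).

Apply Lemma 3(a) with $R=\bigcup J$. By (1), $R^+\subseteq3J$. So adding $J$ to $S$ leaves a set with the required fractional cover. By (3), $|S|\le X+m(m\rho+1)+\rho\le X+g$. ∎

**Corollary 6.** Given a fractional cover $x$ of $Q$, one can find in polynomial time a family $S$ with $Q\subseteq3S$ such that

- $c_i(S)\le c_i(x)+g$ for every $i\le t$ with $c_i(x)>0$, and
- $c_j(S)\le c_j(x)$ for every other coordinate $j$.

*Proof.* Apply Lemma 5 for $i=1,\dots,t$, skipping levels with $c_i(x)=0$. After level $i$, the remaining clients have a fractional cover by levels greater than $i$ of cost at most $c(x)$. We start the next level from a basic solution of this linear system, which keeps bit lengths polynomial.

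At the end only outlier items remain. Each remaining client has value at least 1 on its own outlier item, so we add these items to $S$. ∎

## 6. Exact budgets: proof of Theorem 1

Let $C=(3t+1)g$, and let $O$ cover $P$ with $c(O)\le k$.

### 6.1 Guessing a reserve

A *pair* $(b,B)$ consists of a ball $b\in O$ and an arbitrary item $B\preceq b$ that meets $b$. Define
$$\Gamma(b,B)=\{b'\in O\setminus\{b\}:\ b'\preceq b,\ b'\text{ meets }B\}.$$

There is a ball $A$ of the same level as $b$ such that $3A$ contains $b$ and every member of $\Gamma(b,B)$. If $B$ is an outlier item, take $A=b$ and use (1). If $B$ is a ball, center $A$ at **the center of $B$**. With $r$ the radius of $b$, every item $b'\preceq b$ meeting $B$ lies within distance $r+2r$ of that center.

To *absorb* the pair, add $A$ to an initially empty family $\mathcal A$, and delete $b$ and $\Gamma(b,B)$ from $O$. Then $O$ still covers $P\setminus3\mathcal A$, and $c(\mathcal A)+c(O)$ falls by at least $c(\Gamma(b,B))$.

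For each $j=1,\dots,m$, absorb $C$ pairs in succession, each maximizing $c_j(\Gamma(b,B))$. Stop early if no pair exists. At the end, let $\tau_j$ be the maximum of $c_j(\Gamma(b,B))$ over the remaining pairs, or 0 if there are none.

The set of pairs and the sets $\Gamma$ only shrink during this process. So the final family $O$ satisfies
$$c(O)\le k':=k-c(\mathcal A)-C\tau,\qquad c(\Gamma(b,B))\le\tau\ \text{ for every pair}.\tag{6}$$

The algorithm enumerates all families $\mathcal A$ of at most $mC$ balls, and all nonnegative integer vectors $\tau$ with entries at most the number of items. There are $n^{O(m^6)}$ choices. It discards every choice for which the steps below fail to produce a valid solution.

From now on assume the choice is correct, and restrict to $Q=P\setminus3\mathcal A$. The bounds in (6) remain true.

### 6.2 Light and heavy items

Call $Z\subseteq Q$ *$s$-coverable* if it has a fractional cover of cost at most $s\tau$. This can be tested by linear programming. Subsets of an $s$-coverable set are $s$-coverable. The union of an $s$-coverable set and an $s'$-coverable set is $(s+s')$-coverable.

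The following classes are all computable without knowing $O$.

- A ball $B$ is *cheap* if $c_B\le\tau$.
- An item $B$ is *admissible* if $B'\setminus B$ is 1-coverable for every item $B'\preceq B$ that meets $B$.
- A *seed* is a cheap ball or an admissible 2-coverable item.
- An item is *light* if it is a seed, or if it is admissible and meets a seed $L_0$ that is $\succeq$ it.
- An item is *heavy* if it is admissible and not light.

Let $\mathcal L$ and $\mathcal H$ be the light and heavy items. No heavy item is 2-coverable. We also note:
$$\text{if }L\text{ is cheap and }B\preceq L\text{ meets }L,\text{ then }B\text{ is 1-coverable.}\tag{7}$$
Indeed, an outlier item $B$ lies inside $L$. A ball $B$ lies inside the concentric ball of the same level as $L$.

**Lemma 7.**

(a) $O\subseteq\mathcal L\cup\mathcal H$, and the items of $O\cap\mathcal H$ are pairwise disjoint.

(b) Every light item is 3-coverable.

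(c) If a light item $L$ meets a heavy item $H$, then $H\succ L$.

(d) Every nonempty family of heavy items with a connected intersection graph has a member that meets all the others.

*Proof.* (a) Outlier items are trivially admissible. Let $b\in O$ be a ball that is not cheap, and let $B\preceq b$ meet $b$. If some $b''\in O$ with $b''\succ b$ met $B$, then $b\in\Gamma(b'',B)$, and (6) would make $b$ cheap. So $B\setminus b$ is covered by $\Gamma(b,B)$, which costs at most $\tau$. Thus $b$ is admissible. This proves $O\subseteq\mathcal L\cup\mathcal H$.

If distinct items $b\succeq b'$ of $O$ meet, then $b$ is a ball and $b'\in\Gamma(b,b)$. So $b'$ is 1-coverable and is not heavy.

(b) Seeds are 2-coverable. Suppose $B$ meets a seed $L_0\succeq B$. If $L_0$ is cheap, use (7). Otherwise $L_0$ is admissible, so $B\subseteq L_0\cup(B\setminus L_0)$ is 3-coverable.

(c) Suppose $L\succeq H$. Then $L$ is not a seed, since $H$ is not light. So $L$ is admissible, is not 2-coverable, and meets a seed $L_0\succeq L$. By (7), $L_0$ is not cheap, so it is admissible.

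Since $H$ is not light, it does not meet $L_0$. Hence $H\subseteq(L\setminus L_0)\cup(H\setminus L)$ is 2-coverable, a contradiction.

(d) Let $H_1$ be a member of smallest level. If it does not meet all the others, then by connectivity there are members $H_2,H_3$ such that $H_2$ meets both $H_1$ and $H_3$, while $H_1\cap H_3=\emptyset$. The set $H_2\setminus H_1$ is 1-coverable.

- If $H_2\succeq H_3$, then $H_3\subseteq(H_2\setminus H_1)\cup(H_3\setminus H_2)$ is 2-coverable.
- Otherwise $H_2\subseteq(H_2\setminus H_1)\cup(H_2\setminus H_3)$ is 2-coverable.

Both cases contradict heaviness. ∎

### 6.3 Choosing the heavy items

Let $Q_1=\bigcup\mathcal L$ and $Q_0=Q\setminus Q_1$. Compute the list of Lemma 3(c) for $\mathcal L$ and $Q_1$. Extend each listed $w$ by zero on $Q_0$. Let $\hat w$ be $w$ with every entry rounded up to a multiple of $1/(4n)$.

For each listed $w$, we look for a pairwise disjoint family $J\subseteq\mathcal H$ with
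$$Q_0\subseteq\textstyle\bigcup J,\qquad c(J)+\hat w\big(Q\setminus\bigcup J\big)\le k'+\tfrac12\mathbf 1.\tag{8}$$

**Such a family exists for some $w$.** Take $J=O\cap\mathcal H$. By Lemma 7(a), it is pairwise disjoint, and $U=Q\setminus\bigcup J$ is covered by $O\cap\mathcal L$. In particular $U\subseteq Q_1$. By Lemma 3(c), some listed $w$ has $\hat w(U)\le c(O\cap\mathcal L)+\frac12\mathbf 1$. Now (8) follows from (6).

**Such a family can be found.** Give each heavy item $H$ the integer vector
$$\big(c_H,\ 4n\,\hat w(H),\ |H\cap Q_0|\big).$$
For pairwise disjoint $J$, condition (8) depends only on the sum of these vectors. There are $n^{O(m)}$ possible sums.

For a family of heavy items, we recursively compute all sums attained by its pairwise disjoint subfamilies, keeping one witness for each.

- The empty family attains only 0.
- If the intersection graph is disconnected, combine the sums of its components by addition, one component at a time.
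- If it is connected, take the member $H$ from Lemma 7(d). A pairwise disjoint subfamily either equals $\{H\}$ or avoids $H$. So we recurse on the family without $H$ and add the option $\{H\}$.

The recursion has $O(|\mathcal H|+1)$ calls and takes time $n^{O(m)}$.

Fix $w$ and $J$ satisfying (8). Apply Lemma 3(a) with $R=Q_1\cap\bigcup J$. By Lemma 7(c) and (1), $R^+\subseteq3J$. Hence $Q'=Q\setminus3J$ has a fractional cover $x$ by light items with
$$c(J)+c(x)\le k'+\tfrac12\mathbf 1.\tag{9}$$

### 6.4 Rounding the light items

For each level $i\le t$ with $\tau_i=0$, lower $x$ on balls of level $i$ by a total of $\min(g,c_i(x))$. Whenever $x_L$ is lowered by $\sigma$, add $\sigma$ times a fractional cover of $L$ of cost at most $3\tau$. Such a cover exists by Lemma 7(b).

The result $x'$ is a fractional cover of $Q'$. The additions cost at most $3tg\,\tau$ in total. In particular they cost nothing in coordinates where $\tau$ is zero.

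Apply Corollary 6 to $x'$, obtaining $S$ with $Q'\subseteq3S$. We check that $c(S)\le c(x)+C\tau$ in each coordinate.

- If $i\le t$ and $\tau_i=0$, then either $c_i(x')=0$ or $c_i(x')=c_i(x)-g$. In both cases $c_i(S)\le c_i(x)$.
- If $i\le t$ and $\tau_i\ge1$, then $c_i(S)\le c_i(x)+3tg\tau_i+g\le c_i(x)+C\tau_i$.
- If $j>t$, then $c_j(S)\le c_j(x)+3tg\tau_j$.

Output $\mathcal A\cup J\cup S$. It covers $P$ at dilation 3. By (6) and (9), its cost is at most
$$c(\mathcal A)+k'+\tfrac12\mathbf 1+C\tau=k+\tfrac12\mathbf 1.$$
Costs and budgets are integers, so the cost is at most $k$. This proves Theorem 1. ∎

## 7. Arbitrarily many radii: proof of Theorem 2

In this section there are no outlier items, and $m$ is the number of levels. We need a version of Lemma 5 whose additive error is linear in $m$.

**Lemma 8.** In the setting of Section 5, let $0<\delta\le1/2$. In expected time polynomial in the input length and $1/\delta$, one can find $S\subseteq\mathcal T$ with
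$$|S|\le(1+4\delta)X+3m/\delta^4$$
such that $Q\setminus3S$ has a fractional cover by $\mathcal L$ of cost at most $(1+\delta)\beta$.

*Proof.* Use the notation of Lemma 5. Pick balls with $\eta(B)\le\delta$ until none remains. Each pick lowers $x(\mathcal T)$ by at least $1-\delta$. Afterwards $u_v\ge\delta$ for all $v\in Q$.

By Lemma 3(b) and Separation, linear programming finds $w\in\mathcal W$ with $\sum_vu_vw(v)\le\beta$. In particular $w(Q)\le\beta/\delta$.

**A random disjoint family.** We use the familiar random-order construction of an independent set. Give each $B\in\mathcal T$ a main exponential clock of rate $x_B$ and an auxiliary clock of rate $\eta(B)$, all independent. Put $B$ in $J$ if its main clock rings before its auxiliary clock and before the main clocks of all its neighbors. Only the order of the clocks needs to be sampled. The balls of $J$ are pairwise disjoint, and $\Pr[B\in J]=x_B$.

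For distinct nonadjacent $B,B'$, let $\omega=\omega_{BB'}=x(N[B]\cap N[B'])\le1$. Then
$$\Pr[B,B'\in J]=x_Bx_{B'}\int_0^\infty\!\!\int_0^\infty e^{-(1-\omega)(s+s')-\omega\max(s,s')}\,ds\,ds'=\frac{2x_Bx_{B'}}{2-\omega}.$$
So the covariance of the two events is at most $x_Bx_{B'}\omega_{BB'}$. Adjacent balls have nonpositive covariance. Moreover,
$$\sum_{B'}x_{B'}\omega_{BB'}\le\sum_{A\in N[B]}x_A\,x(N[A])\le1.$$
Hence, for any numbers $a_B\ge0$,
$$\operatorname{Var}\sum_{B\in J}a_B\le2\,\big(\max_Ba_B\big)\sum_Bx_Ba_B.\tag{10}$$

**Repairing each coordinate.** If $\beta_j=0$, then $w_j\equiv0$ and nothing is needed. Fix $j$ with $\beta_j>0$, and define a greedy sequence that does not depend on $J$. Set $U_0=Q$. Let $B_s\in\mathcal T$ maximize $w_j(B\cap U_{s-1})$, call this maximum $\sigma_s$, and set $U_s=U_{s-1}\setminus B_s$. Stop when the maximum is zero.

Let $Y_s=w_j(U_s\setminus\bigcup J)$. Then $\mathbb E\,Y_s=\sum_{v\in U_s}u_vw_j(v)\le\beta_j$. By (10), $\operatorname{Var}Y_{s-1}\le2\sigma_s\beta_j/\delta$. Chebyshev's inequality gives
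$$\Pr[Y_{s-1}>(1+\delta)\beta_j]\le\frac{2\sigma_s}{\delta^3\beta_j}.$$

Add $B_1,\dots,B_s$ to $S$ for the least $s$ with $Y_s\le(1+\delta)\beta_j$. Such an $s$ exists because the last $Y_s$ is deterministic. Since $\sum_s\sigma_s\le\beta_j/\delta$, the expected number of added balls is at most $2/\delta^4$.

Do this for every $j$, and also add $J$ to $S$. Let $R$ be the union of $J$ and the repair balls. Then $w(Q\setminus R)\le(1+\delta)\beta$, so Lemma 3(a) and (1) give the required cover.

We have $\mathbb E|S|\le X/(1-\delta)+2m/\delta^4$. Repeat until $|S|$ is at most $1+\delta$ times this bound, which implies the stated bound. By Markov's inequality this takes $O(1/\delta)$ trials in expectation. ∎

We now prove Theorem 2. Assume $\varepsilon\le1/2$. It suffices to exceed cumulative budgets by a factor $1+O(\varepsilon)$.

**Compression** (in the manner of [CGK, BNZ]). List the available radii in nonincreasing order, with $r_i$ repeated $k_i$ times. Keep only the first $|P|$ entries, since no solution needs more balls.

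Put $n_0=0$ and $n_a=\lfloor(1+\varepsilon)(n_{a-1}+1)\rfloor$. Stop at the first index $T$ for which $n_T$ is at least the length of the list. New level $a$ gets budget $n_a-n_{a-1}$ and the radius of entry $n_{a-1}+1$.

The new instance is feasible, because radii were only rounded up. Since $n_a\le(1+\varepsilon)(n_{a-1}+1)$, translating a solution back costs a factor $1+\varepsilon$ in cumulative budgets. Also $n_a\ge(1+\varepsilon)n_{a-1}$, so $T=O_\varepsilon(\log n)$. From now on $k_a$ denotes the new budgets and $O$ a feasible solution for them.

Define
$$A_\varepsilon=\max_{s\ge1}\frac{3s^9}{\varepsilon^5(1+\varepsilon)^{s-1}},$$
and let $h\le T$ be the largest index with $n_h\le A_\varepsilon T$. Call levels $a\le h$ *large* and the others *small*.

**Large levels** (following [BP]). Start with $U=P$. Suppose $U$ has no fractional cover by small levels of cost at most $(1+\varepsilon)k$. LP duality gives $y\ge0$ on $U$ and $\lambda\ge0$ such that

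- $y(B\cap U)\le\lambda_a$ for every ball $B$ of small level $a$, and
- $y(U)>(1+\varepsilon)\sum_{a>h}\lambda_ak_a$.

Sample $v\in U$ with probability proportional to $y$. With probability at least $\varepsilon/2$, it lies in no small ball of $O$, and hence in a large ball $b\in O$.

Guess the level of $b$, choosing $a$ with probability $2^{-(h-a+1)}$. Open any ball $B$ of level $a$ that contains $v$, and remove $3B$ from $U$. Abort if no level is chosen, no such ball exists, or a budget is exceeded. Repeat until $U$ has the desired fractional cover.

After a correct guess, $b\subseteq3B$ by (1), so $b$ is never hit again. By induction on the number of large balls of $O$ that meet $U$, the procedure finishes with probability at least
$$\prod_{a\le h}\Big(\frac\varepsilon2\,2^{-(h-a+1)}\Big)^{k_a}=\Big(\frac\varepsilon2\Big)^{n_h}2^{-\sum_{a\le h}n_a}=n^{-O_\varepsilon(1)}.$$
The last step uses $\sum_{a\le h}n_a\le(1+1/\varepsilon)n_h=O_\varepsilon(\log n)$. So polynomially many repetitions succeed with high probability.

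**Small levels.** Apply Lemma 8 at level $h+s$ with $\delta_s=\varepsilon/s^2$, for $s=1,\dots,T-h$. As in Corollary 6, start each level from a basic solution. After the last level no client remains.

Since $\prod_s(1+\delta_s)\le e^{2\varepsilon}$, level $h+s$ uses at most
$$(1+O(\varepsilon))\,k_{h+s}+3Ts^8/\varepsilon^4$$
balls. The additive terms through level $h+s$ sum to at most
$$3Ts^9/\varepsilon^4\le\varepsilon(1+\varepsilon)^{s-1}A_\varepsilon T\le\varepsilon\,n_{h+s}.$$
Thus every cumulative budget is exceeded by a factor of at most $1+O(\varepsilon)$. Cutting off long runs and repeating gives worst-case polynomial time with high success probability. This proves Theorem 2. ∎

## References

[AAKZ] G. Anegg, H. Angelidakis, A. Kurpisz, R. Zenklusen. A technique for obtaining true approximations for k-center with covering constraints. arXiv:2007.03946. The supplier bound is in its concluding section.

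[BNZ] J. Blauth, C. Nöbel, R. Zenklusen. Toward optimal approximations for resource-minimization for fire containment on trees and non-uniform k-center. arXiv:2512.17049.

[BP] J. Blauth, S. Prüßner. Nearly optimal dilation for non-uniform k-center with constant-factor budget violation. arXiv:2611.17100.

[CGK] D. Chakrabarty, P. Goyal, R. Krishnaswamy. The non-uniform k-center problem. ACM Transactions on Algorithms 16(4), 2020.

[CN] D. Chakrabarty, M. Negahbani. Robust k-center with two types of radii. IPCO 2021.

[DS] I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.

[ILP] T. Inamdar, W. Lochet, F. Panolan, 2026. Cited as reported in [BP, Section 1.3].

[IV] T. Inamdar, K. Varadarajan. Non-uniform k-center and greedy clustering. SWAT 2022.

[JRSS] X. Jia, L. Rohwedder, K. Sheth, O. Svensson. Towards non-uniform k-center with constant types of radii. SOSA 2022.

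[JSS] X. Jia, K. Sheth, O. Svensson. Fair colorful k-center clustering. IPCO 2020.

[VY] A. Vakilian, M. Yalçıner. Improved approximation algorithms for individually fair clustering. arXiv, June 2021.
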